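\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Low-Degree Threshold\\ for Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a symmetric tensor of order $k$ and dimension $n$, formed by adding $r$ random rank-1 terms, one of them slightly heavier than the others. Wein proved that low-degree polynomials in the entries of $T$ can estimate the heavy component if $r \ll n^{k/2}$ and cannot if $r \gg n^{k/2}$. That proof obtains the lower bound from a recursively defined left inverse and a delicate cancellation among its terms, and the upper bound from a tensor network on an expander graph.

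We give a short, elementary proof of both halves. The lower bound follows from a reverse Poincar\'e inequality: when $r \gg n^{k/2}$, every low-degree polynomial has a small gradient at $T$, and so barely notices any single component. This is proved by induction on the degree, using Taylor's formula and Cauchy--Schwarz. For the upper bound, a cycle with chords replaces the expander. Both non-asymptotic bounds come out stronger than the original ones.
\end{abstract}

\section{Introduction}

The \emph{tensor decomposition} problem asks for the vectors $a_1,\ldots,a_r \in \RR^n$, given the tensor
\[ T = \sum_{j=1}^r a_j^{\otimes k}, \qquad \text{that is,} \qquad T_{i_1,\ldots,i_k} = \sum_{j=1}^r (a_j)_{i_1} \cdots (a_j)_{i_k}. \]
It is the main computational step when latent variable models are learned by the method of moments. We think of the order $k \ge 3$ as a constant, the dimension $n$ as large, and the components $a_j$ as random.

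\paragraph{Statistical-computational gaps.}

Generic components are determined by $T$ for ranks up to the order of $n^{k-1}$~\cite{COV}, but the known efficient algorithms stop far short of this. For $k=3$, a line of work including~\cite{GM,HSSS,MSS,DDLST} reaches rank $n^{3/2}$, up to logarithmic factors, in polynomial time. For $k \in \{3,4\}$, Jha, Mazzali, and Xu~\cite{JMX} recently reached rank about $n^{k/2}\ell^{k/2-1}$ in time $n^{\tilde O(\ell)}$.

\paragraph{The LDP framework.}

The main evidence for a barrier at $r \sim n^{k/2}$ is a theorem of Wein~\cite{Wein} in the \emph{low-degree polynomial (LDP)} framework. In this framework an estimator is a polynomial in the data, and its degree stands in for running time; see~\cite{HS,SW} and the survey~\cite{survey}. The purpose of this paper is to give a much simpler proof of Wein's theorem.

\subsection{Largest Component Recovery}

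A polynomial has no way to choose among $r$ exchangeable components, so the model of~\cite{Wein} singles one out.

\begin{problem}[Largest component recovery]\label{prob:largest}
Fix an odd $k \ge 3$ and $\delta > 0$, and let $a_1,\ldots,a_r$ be independent and uniform in $\{\pm 1\}^n$. Estimate $a_1$ from
\[ T = (1+\delta)\, a_1^{\otimes k} + \sum_{j=2}^r a_j^{\otimes k}. \]
\end{problem}

\subsection{Main Results}

Write $a_{ij} := (a_j)_i$. All coordinates of $a_1$ play the same role, so we measure performance on the first one:
\[ \MMSE_{\le D} := \inf_{\deg f \le D} \EE[(f(T) - a_{11})^2], \]
where $f$ is a real polynomial in the entries of $T$. The zero polynomial has error $1$.

\begin{theorem}[Wein~\cite{Wein}]\label{thm:main}
In Problem~\ref{prob:largest}, suppose that $r = \Theta(n^\alpha)$ for a fixed $\alpha > 0$, and let $n \to \infty$.
\begin{itemize}
\item (``Easy'') For $\alpha < k/2$, we have $\MMSE_{\le C\log n} \to 0$ with some $C = C(k,\delta) > 0$.
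\item (``Hard'') For $\alpha > k/2$, we have $\MMSE_{\le n^c} \to 1$ with some $c = c(k,\alpha) > 0$.
\end{itemize}
\end{theorem}

\noindent In~\cite{Wein} this is deduced from two non-asymptotic theorems, which also allow even $k$ and arbitrary weights on the components. We prove stronger forms of both (Theorems~\ref{thm:lower} and~\ref{thm:upper}). No result from the literature is needed beyond Parseval's identity on the hypercube.

\subsection{Discussion}

\subsubsection{Difficulties of tensor decomposition}

The noise $\sum_{j \ge 2} a_j^{\otimes k}$ has dependent entries, and no convenient orthogonal polynomials for it are known. Wein's lower bound therefore expands $f(T)$ in the Fourier basis of the hidden signs $a_{ij}$ and builds a left inverse for this expansion. The resulting recurrence cannot be bounded term by term. It is regrouped by inclusion-exclusion, unrolled into a sum over paths, and pruned by a sign-reversing involution. Our proof also uses Fourier analysis in the hidden signs, but it needs none of these steps.

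\subsubsection{Related approaches}

Later methods for LDP estimation lower bounds construct a dual certificate from an orthogonal expansion in the hidden variables~\cite{SohnWein}, or construct an almost orthonormal basis~\cite{CGGV}. Carpentier and Verzelen~\cite{CV} combine these ideas for Gaussian mixtures, where a threshold analogous to $r \sim n^{k/2}$ appears. Their lower bound uses a recursive centering and diagonal dominance, and their upper bound again uses an expanding graph. We construct neither a certificate nor a basis.

The only other lower bound we know of for the present model is a machine-generated one reported in~\cite[Remark~1.2]{JMX}. It states that for $k \in \{3,4\}$ and $D \le n^{1/3}$, degree $D$ fails once $r \gtrsim n^{k/2}D^{k/2-1}$. We have seen only its statement, and not its proof. Remark~\ref{rem:sharper} gives the same exponent for all $k \ge 4$ with no restriction on $D$. For $k=3$ our exponent is weaker.

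\subsection{Proof Techniques}

\subsubsection{Lower bound}

If $Y$ has independent $\mathcal{N}(0,r)$ entries and $\deg f \le D$, the Hermite expansion gives
\[ \EE\, |\nabla f(Y)|^2 \le \frac{D}{r}\, \EE f(Y)^2. \]
This classical estimate is called a reverse Poincar\'e or Markov--Bernstein inequality; see~\cite{Kosov} for other product measures. Our main observation is that a sum of $r \gg n^{k/2}$ random rank-1 tensors obeys such an inequality too, provided that entries with repeated indices are given less weight.

The proof is an induction on the degree. Suppose the inequality holds in degree $d-1$, and let $f$ have degree $d$. Remove one component from $T$ and Taylor-expand in that component, as in Lindeberg's proof of the central limit theorem. The derivatives of $f$ have degree at most $d-1$, so the induction hypothesis shows that the linear term dominates the later ones. Hence the gradient of $f$ is controlled by the influence of this component on $f(T)$. A standard fact (see~\cite{OD}) says that the $r$ influences add up to at most $d\, \EE f(T)^2$, and this gives the inequality in degree $d$. One more Taylor expansion then shows that $f(T)$ hardly depends on $a_1$.

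\subsubsection{Upper bound}

We keep the form of Wein's estimator, a tensor network (cf.~\cite{HSSS,MW}) on $O(\log n)$ copies of $T$ with distinct edge labels. The expansion over vertex labelings and the saving of a factor $r$ due to the heavy component are also from~\cite{Wein}. What changes is the counting. In~\cite{Wein} a labeling is specified through the vertex sets on which it is constant. Paying for these sets requires expansion, which is obtained from Friedman's theorem and Cheeger's inequality. We specify a labeling through the \emph{edges} that it cuts. Then edge connectivity is enough, and we can use a variant of Harary's cycle with chords~\cite{Harary}.

\subsection{Future Directions}

\begin{itemize}
\item {\bf Order 3:} Can the reverse Poincar\'e method reach $r \gtrsim n^{3/2}D^{1/2}$? Remark~\ref{rem:sharper} gives $r \gtrsim n^{3/2}D$.
\item {\bf Other noise:} The induction relies mainly on the noise being a sum of many independent terms. It would be interesting to carry it out for Gaussian components, or for other latent variable models.
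\end{itemize}

\section{General Setting and Results}

We adopt the general setting of~\cite{Wein}. Let $r \ge 2$, fix known weights
\[ 1 = \lambda_1 \ge |\lambda_2| \ge \cdots \ge |\lambda_r| =: \lambda_{\min} > 0, \]
and let $a_1,\ldots,a_r$ be independent and uniform in $\{\pm1\}^n$. For $I \subseteq [n]$ and $b \in \{\pm 1\}^n$, put $b^I := \prod_{i \in I} b_i$ and
\[ T_I := \sum_{j=1}^r \lambda_j a_j^I. \]
For a family $\Omega$ of subsets of $[n]$, let $\MMSE^\Omega_{\le D}$ be the infimum of $\EE[(f(T)-a_{11})^2]$ over polynomials $f$ of degree at most $D$ in the variables $(T_I)_{I \in \Omega}$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $k \ge 3$, $n \ge 1$, $D \ge 1$, and $\Omega = \{I \subseteq [n] : 0 < |I| \le k\}$. If
\begin{equation}\label{eq:hard}
\sum_{j=1}^r \lambda_j^2 \ge 37 \cdot 2^k D^{k+1} n^{k/2},
\end{equation}
then $\MMSE^\Omega_{\le D} \ge 1 - n^{-1/2}$.
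\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $k \ge 3$, let $k'$ be the odd member of $\{k-1,k\}$, and let $\Omega = \{I \subseteq [n] : k' \le |I| \le k\}$. Suppose $|\lambda_2| < 1$, and let $D \ge 3$ be an odd integer such that
\begin{equation}\label{eq:easy}
D \ge \frac{k \log n}{1-|\lambda_2|} \qquad \text{and} \qquad r \le \left(\frac{n}{2k^2D^2}\right)^{k/2}.
\end{equation}
Then $\MMSE^\Omega_{\le D} \le 5r\,(k^2D^2/n)^{k'-1}$.
\end{theorem}

These imply the two theorems in~\cite[Section~2]{Wein}. The lower bound there has the same conclusion and assumes $r\lambda_{\min}^2 \ge 19k^kD^{k+4}n^{k/2}$. This implies~\eqref{eq:hard}, because $19k^k \ge 37 \cdot 2^k$. (The case $D=0$ is trivial.) The upper bound there takes $n$ large, assumes $r \le \frac12 k^{-k/2}D^{-27k}n^{k/2}$, and gives error $10k^{k-1}D^{52k}r/n^{k'-1}$. Since $D \ge k$ in that setting, our hypothesis is weaker and our error is smaller.

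\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the tensor by $1+\delta$, so that $\lambda_j = (1+\delta)^{-1}$ for $j \ge 2$. The entry at $(i_1,\ldots,i_k)$ is then $T_I$, where $I$ is the set of indices that occur an odd number of times. This set is non-empty because $k$ is odd, and every $I$ of size $k$ arises. So both theorems apply to Problem~\ref{prob:largest}.

If $\alpha > k/2$, fix $0 < c < (\alpha - k/2)/(k+1)$. Then~\eqref{eq:hard} holds with $D = \lfloor n^c \rfloor$ for large $n$. If $\alpha < k/2$, let $D$ be the least odd integer that is at least $k(1+1/\delta)\log n$. For large $n$ we have $D \le 2k(1+1/\delta)\log n$ and~\eqref{eq:easy} holds. The error is at most $n^{\alpha-(k-1)}(\log n)^{O(1)} = o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: Lower Bound}

\subsection{Setup}

In this section $\Omega = \{I \subseteq [n] : 0 < |I| \le k\}$, all polynomials are on $\RR^\Omega$, and $\partial_I$ is the partial derivative in coordinate $I$. Put $\chi(b) := (b^I)_{I \in \Omega}$, so that $T = \sum_j \lambda_j \chi(a_j)$. We write $\|X\| := (\EE X^2)^{1/2}$ for a random variable $X$, and $\oplus$ for symmetric difference. Define
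\[ \eps := \tfrac12 (2D)^{-k/2} \le \tfrac13, \qquad\qquad w_J := n^{\min\{|J|,k\}/2} \quad \text{for } J \subseteq [n]. \]

The letter $Y$ will denote a random vector in $\RR^\Omega$ that takes finitely many values, and $b$ a uniform point of $\{\pm1\}^n$ independent of $Y$. Any function $h$ of $(Y,b)$ has a Fourier expansion $h = \sum_{J \subseteq [n]} \hat h(J)\, b^J$, whose coefficients are functions of $Y$. We use the weighted norms
\[ \|h\|_w^2 := \sum_{J \subseteq [n]} w_J \|\hat h(J)\|^2, \qquad\qquad \|\nabla f(Y)\|_w^2 := \sum_{I \in \Omega} w_I \|\partial_I f(Y)\|^2. \]
Since $1 \le w_J \le n^{k/2}$, Parseval's identity gives
\begin{equation}\label{eq:sandwich}
\|h\| \le \|h\|_w \le n^{k/4}\|h\|.
\end{equation}

\begin{definition}
We call $Y$ \emph{$d$-flat} if $\|\nabla f(Y)\|_w \le \eps \|f(Y)\|$ for every polynomial $f$ of degree at most $d$.
\end{definition}

The weights are chosen to behave well under convolution.

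\begin{lemma}\label{lem:weights}
For all $m \ge 1$ and $J \subseteq [n]$,
\[ \sum_{\substack{I_1,\ldots,I_m \in \Omega \\ I_1 \oplus \cdots \oplus I_m = J}} \frac{1}{w_{I_1} \cdots w_{I_m}} \le \frac{2m^{km}}{w_J}. \]
\end{lemma}

\begin{proof}
Let $x = n^{-1/2}$. Bound each factor by $1/w_I = x^{|I|} \le m^k (x/m)^{|I|}$, and then let $I_1,\ldots,I_m$ range over all subsets of $[n]$ with symmetric difference $J$. The new sum factors over $i \in [n]$: the element $i$ lies in $q$ of the $m$ sets, where $q$ is odd if $i \in J$ and even otherwise. Since $\binom{m}{q}(x/m)^q \le x^q/q!$, the total is at most
\[ m^{km} (\sinh x)^{|J|} (\cosh x)^{n-|J|} = m^{km} (\tanh x)^{|J|} (\cosh x)^n \le m^{km} x^{|J|} e^{nx^2/2} \le \frac{2m^{km}}{w_J}. \qedhere \]
\end{proof}

\subsection{Adding One Component}

\begin{lemma}\label{lem:linear}
Let $1 \le d \le D$ and suppose $Y$ is $(d-1)$-flat. Let $Z = Y + \lambda\chi(b)$ with $|\lambda| \le 1$. For every $f$ of degree at most $d$,
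\[ \Big\| f(Z) - f(Y) - \lambda \sum_{I \in \Omega} \partial_I f(Y)\, b^I \Big\|_w \le \frac{|\lambda|}{2} \|\nabla f(Y)\|_w. \]
\end{lemma}

\begin{proof}
Taylor's formula gives
\[ f(Z) - f(Y) = \sum_{m=1}^d \frac{\lambda^m}{m!} h_m, \qquad h_m := \sum_{I_1,\ldots,I_m \in \Omega} \partial_{I_1} \cdots \partial_{I_m} f(Y)\, b^{I_1 \oplus \cdots \oplus I_m}. \]
By Cauchy--Schwarz and Lemma~\ref{lem:weights}, for each $J$,
\[ w_J\, \hat h_m(J)^2 \le 2m^{km} \sum_{I_1 \oplus \cdots \oplus I_m = J} w_{I_1} \cdots w_{I_m} \big(\partial_{I_1} \cdots \partial_{I_m} f(Y)\big)^2. \]
Sum over $J$ and take expectations. Every derivative of $f$ of positive order has degree at most $d-1$, so we may apply flatness $m-1$ times:
\[ \|h_m\|_w^2 \le 2m^{km} \sum_{I_1,\ldots,I_m \in \Omega} w_{I_1} \cdots w_{I_m} \|\partial_{I_1} \cdots \partial_{I_m} f(Y)\|^2 \le 2m^{km} \eps^{2(m-1)} \|\nabla f(Y)\|_w^2. \]
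For $m \le D$ we have $m^m \le (2D)^{m-1}$, and so $\|h_m\|_w \le \sqrt2 \cdot 2^{1-m} \|\nabla f(Y)\|_w$. The lemma follows from the triangle inequality, because $|\lambda|^m \le |\lambda|$ and
\[ \sum_{m \ge 2} \frac{\sqrt2 \cdot 2^{1-m}}{m!} = 2\sqrt2\left(\sqrt e - \tfrac32\right) < \tfrac12. \qedhere \]
\end{proof}

The linear term $h_1 = \sum_I \partial_I f(Y)\, b^I$ satisfies $\|h_1\|_w = \|\nabla f(Y)\|_w$. So one more degree of flatness makes it small too.

\begin{corollary}\label{cor:stable}
Let $0 \le d \le D$ and suppose $Y$ is $d$-flat. Let $Z = Y + \lambda\chi(b)$ with $|\lambda| \le 1$. For every $g$ of degree at most $d$,
\[ \|g(Z) - g(Y)\|_w \le \tfrac32 \eps \|g(Y)\| \qquad \text{and} \qquad \tfrac12 \|g(Y)\| \le \|g(Z)\| \le \tfrac32 \|g(Y)\|. \]
\end{corollary}

\begin{proof}
The case $d = 0$ is trivial. Otherwise, Lemma~\ref{lem:linear} and $d$-flatness give $\|g(Z)-g(Y)\|_w \le \frac32 \|\nabla g(Y)\|_w \le \frac32\eps\|g(Y)\|$. The second claim follows from~\eqref{eq:sandwich} and $\eps \le \frac13$.
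\end{proof}

\subsection{The Reverse Poincar\'e Inequality}

Let $\Lambda := 9Dn^{k/2}/\eps^2 = 36 \cdot 2^k D^{k+1} n^{k/2}$.

\begin{proposition}\label{prop:flat}
Let $0 \le d \le D$ and $B \subseteq [r]$. If $\sum_{j \in B} \lambda_j^2 \ge \Lambda + d$, then $Z := \sum_{j \in B} \lambda_j \chi(a_j)$ is $d$-flat.
\end{proposition}

\begin{proof}
We use induction on $d$, for all $B$ at once. Constants have zero gradient, which settles $d = 0$. Let $d \ge 1$ and $\deg f \le d$. Write $L_j h := h - \EE_{a_j} h$, where $\EE_{a_j}$ averages over $a_j$ alone. In the Fourier expansion of $f(Z)$ in all the signs $a_{ij}$, each monomial involves at most $d$ of the vectors $a_j$, and $L_j$ keeps exactly the monomials that involve $a_j$. Therefore
\begin{equation}\label{eq:influence}
\sum_{j \in B} \|L_j f(Z)\|^2 \le d\, \|f(Z)\|^2.
\end{equation}

Fix $j \in B$, and take $b = a_j$ and $Y = Z - \lambda_j\chi(a_j)$. Since $\lambda_j^2 \le 1$, the induction hypothesis for $B \setminus \{j\}$ says that $Y$ is $(d-1)$-flat. Applying Corollary~\ref{cor:stable} in degree $d-1$ to each $\partial_I f$ gives
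\[ \|\nabla f(Z)\|_w \le \tfrac32 \|\nabla f(Y)\|_w. \]
The operator $L_j$ deletes the $J = \emptyset$ term of the expansion in $b$. So it does not increase $\|\cdot\|_w$, it sends $f(Y)$ to zero, and it fixes $h_1$. Lemma~\ref{lem:linear} thus gives $\|L_j f(Z) - \lambda_j h_1\|_w \le \frac12 |\lambda_j|\, \|\nabla f(Y)\|_w$, and hence
\[ \tfrac12 |\lambda_j|\, \|\nabla f(Y)\|_w \le \|L_j f(Z)\|_w \le n^{k/4} \|L_j f(Z)\|. \]
The last two displays show that $\lambda_j^2 \|\nabla f(Z)\|_w^2 \le 9n^{k/2} \|L_j f(Z)\|^2$. Summing over $j \in B$ and using~\eqref{eq:influence},
\[ \Lambda \|\nabla f(Z)\|_w^2 \le 9Dn^{k/2} \|f(Z)\|^2 = \Lambda \eps^2 \|f(Z)\|^2. \qedhere \]
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $b = a_1$ and $Y = T - \chi(a_1)$. By~\eqref{eq:hard} we have $\sum_{j \ge 2} \lambda_j^2 \ge \Lambda + D$, so $Y$ is $D$-flat by Proposition~\ref{prop:flat}. Let $\deg f \le D$ and $h = f(T) - f(Y)$. Since $a_{11}$ is independent of $Y$ and $w_{\{1\}} = n^{1/2}$, Corollary~\ref{cor:stable} gives
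\[ \EE[f(T)\, a_{11}] = \EE\, \hat h(\{1\}) \le n^{-1/4} \|h\|_w \le \tfrac12 n^{-1/4} \|f(Y)\| \le n^{-1/4} \|f(T)\|. \]
It follows that
\[ \EE[(f(T) - a_{11})^2] \ge \|f(T)\|^2 - 2n^{-1/4}\|f(T)\| + 1 \ge 1 - n^{-1/2}. \qedhere \]
\end{proof}

We record two by-products, neither of which is needed for Theorem~\ref{thm:main}.

\begin{remark}[Rank $r$ versus rank $r+1$]
Among the future directions in~\cite{Wein} is LDP-hardness of testing between these two ranks when all weights equal $1$. Let $Y = \sum_{j=1}^r \chi(a_j)$ and $Z = Y + \chi(b)$, and assume~\eqref{eq:hard}. Then $Y$ is $D$-flat. For $\deg f \le D$, Corollary~\ref{cor:stable} applied to $g = f - \EE f(Y)$ gives
\[ |\EE f(Z) - \EE f(Y)| \le D^{-k/2} \sqrt{\Var\, f(Y)}. \]
So if $r = \Theta(n^\alpha)$ with $\alpha > k/2$, then for small $c > 0$, no polynomial of degree $n^c$ on $\RR^\Omega$ separates the two means by a constant fraction of a standard deviation.
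\end{remark}

\begin{remark}[Dependence on $D$]\label{rem:sharper}
Theorem~\ref{thm:lower} remains true if the right side of~\eqref{eq:hard} is replaced by $C'_k D^{\max\{1,\,k/2-1\}} n^{k/2}$ for a suitable constant $C'_k$. To see this, use $x/\sqrt m$ in place of $x/m$ in the proof of Lemma~\ref{lem:weights}. The bound becomes
\[ m^{km/2} \big(\tanh(\sqrt m\, x)\big)^{|J|} e^{m/2} \le K_m / w_J, \qquad K_m := e^{m/2} m^{k(m+1)/2}, \]
where we used $\tanh y \le \min\{1,y\}$. Since $m! \ge m^m e^{1-m}$ and $m \le 2^{m-1}$, for $m \ge 2$ we have $\sqrt{K_m}/m! \le (C_k m^{k/4-1})^{m-1}$ with $C_k = e^{3/2}2^{k/2-1}$. Now take $\eps = (3C_k)^{-1} D^{-\max\{0,\,k/4-1\}}$. The series in the proof of Lemma~\ref{lem:linear} is then at most $\sum_{m \ge 2} 3^{1-m} = \frac12$. The remaining steps use only $\eps \le \frac13$ and $\sum_j \lambda_j^2 \ge 9Dn^{k/2}/\eps^2 + D + 1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:upper}: Upper Bound}

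Write $k' = 2p+1$, $D = 2M+1$, and $\theta := k^2D^2/n$. By~\eqref{eq:easy} we have $r \le n^{k/2}$ and $|\lambda_2|^D \le e^{-(1-|\lambda_2|)D} \le n^{-k}$. We will use~\eqref{eq:easy} only through the consequences
\begin{equation}\label{eq:params}
\theta\, r^{2/k} \le \tfrac12, \qquad kD \le n, \qquad r\lambda_2^{2D} \le \min\{1,\, r\theta^{2p}\}.
\end{equation}

\subsection{A Cycle with Chords}

Let $H = (V,E)$ be the following multigraph on $V = \{0,1,\ldots,2M\}$. Join each $v$ to $v+1 \pmod D$ by $p$ parallel \emph{cycle edges}. For $1 \le v \le M$, join $v$ to $v+M$ by $k-2p \in \{1,2\}$ parallel \emph{chords}. Vertex $0$ has degree $2p$ and all other vertices have degree $k$. In particular, $|E| \le kD/2 \le n/2$.

\begin{lemma}\label{lem:cut}
If deleting $m$ edges from $H$ leaves $R \ge 2$ connected components, then $m \ge 2p + k(R-2)/2$.
\end{lemma}

\begin{proof}
Exactly $2p$ edges leave each of the sets $\{0\}$ and $V \setminus \{0\}$. We claim that at least $k$ edges leave every other non-empty proper subset $S$ of $V$. Passing to the complement if necessary, assume $S \subsetneq \{1,\ldots,2M\}$. If $S$ is not an interval, at least $4p \ge k$ cycle edges leave it. If $S$ is an interval, $2p$ cycle edges leave it, so it suffices to find one bundle of chords that leaves it. If there were none, $S$ would contain some pair $v, v+M$, hence both $M$ and $M+1$, and hence their partners $2M$ and $1$. Then $S$ would be all of $\{1,\ldots,2M\}$, a contradiction.

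Every edge leaving a component was deleted, and each deleted edge leaves at most two components. Thus $2m \ge 2 \cdot 2p + (R-2)k$.
\end{proof}

\subsection{Constructing the Polynomial}

Given an injection $\phi: E \to \{2,\ldots,n\}$, let $I_v(\phi)$ be the set of labels $\phi(e)$ of the edges at $v$, together with the extra label $1$ when $v = 0$. This set has size $k$ or $k'$, so it lies in $\Omega$. With $\EE_\phi$ denoting the average over all such injections, our estimator is the degree-$D$ polynomial
\[ f(T) := \EE_\phi \prod_{v \in V} T_{I_v(\phi)}. \]

\subsection{Vertex Labelings}

Substituting $T_I = \sum_j \lambda_j a_j^I$ turns the product into a sum over labelings $\psi: V \to [r]$, with weights $\lambda^\psi := \prod_v \lambda_{\psi(v)}$. Let $F(\psi)$ be the set of edges whose two endpoints have different labels. An edge $e = uv$ contributes $a_{\phi(e),\psi(u)}\, a_{\phi(e),\psi(v)}$, which equals $1$ unless $e \in F(\psi)$. So only the restriction of $\phi$ to $F(\psi)$ matters, and this restriction is a uniform injection. Grouping by $m = |F(\psi)|$, we get $f(T) = \sum_{m=0}^{|E|} f_m$, where
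\begin{equation}\label{eq:fm}
f_m := \frac{1}{N_m} \sum_{\psi \,:\, |F(\psi)| = m} \; \sum_{\phi: F(\psi) \hookrightarrow \{2,\ldots,n\}} \lambda^\psi\, a_{1,\psi(0)} \prod_{e = uv \in F(\psi)} a_{\phi(e),\psi(u)}\, a_{\phi(e),\psi(v)}
\end{equation}
and $N_m := (n-1)(n-2)\cdots(n-m) \ge (n/2)^m$. Each monomial in~\eqref{eq:fm} is a product of $2m+1$ distinct signs. Monomials of different degrees are orthogonal, so
\begin{equation}\label{eq:split}
\EE[(f(T) - a_{11})^2] = \EE[(f_0 - a_{11})^2] + \sum_{m \ge 1} \EE[f_m^2].
\end{equation}

\subsection{Signal Term}

Since $H$ is connected, only the constant labelings have $F(\psi) = \emptyset$. Hence $f_0 = \sum_j \lambda_j^D a_{1j}$, and by~\eqref{eq:params},
\begin{equation}\label{eq:signal}
\EE[(f_0 - a_{11})^2] = \sum_{j \ge 2} \lambda_j^{2D} \le r\theta^{2p}.
\end{equation}

\subsection{Noise Term}

A labeling $\psi$ is constant on each component of $H - F(\psi)$. If $F(\psi) \ne \emptyset$, there are therefore at least two components, and Lemma~\ref{lem:cut} applies. In particular $f_m = 0$ for $0 < m < 2p$.

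\begin{lemma}\label{lem:noise}
For $2p \le m \le |E|$, we have $\EE[f_m^2] \le 2r\theta^{2p} \cdot 2^{-(m-2p)}$.
\end{lemma}

\begin{proof}
We first show that each monomial in~\eqref{eq:fm} comes from at most $(2|E|)^m \le (kD)^m$ pairs $(\psi,\phi)$. The monomial reveals the $m$ edge labels $i \ge 2$, and for each of them a factor $a_{ij}a_{ij'}$ with $j < j'$. For each $i$, specify the edge that carries it and the endpoint that has label $j$. These choices determine $F(\psi)$, $\phi$, and the values of $\psi$ at the endpoints of $F(\psi)$. Every component of $H - F(\psi)$ contains such an endpoint, so they determine $\psi$. By Parseval and Cauchy--Schwarz,
\begin{equation}\label{eq:fm-norm}
\EE[f_m^2] \le \frac{(kD)^m}{N_m^2} \sum_{(\psi,\phi)} (\lambda^\psi)^2 \le \left(\frac{2kD}{n}\right)^m \sum_{\psi \,:\, |F(\psi)| = m} (\lambda^\psi)^2.
\end{equation}

Now fix a set $F$ of $m$ edges that occurs as some $F(\psi)$, and let $R$ be the number of components of $H - F$. We have $R \le m+1$ because $H$ is connected, and $R - 1 \le 1 + 2(m-2p)/k$ by Lemma~\ref{lem:cut}. Among the labelings with $F(\psi) = F$, at most $Rr^{R-1}$ use the label $1$, and these have $(\lambda^\psi)^2 \le 1$. There are at most $r^R$ others, and these have $(\lambda^\psi)^2 \le \lambda_2^{2D} \le 1/r$. Thus
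\[ \sum_{\psi \,:\, F(\psi) = F} (\lambda^\psi)^2 \le (R+1)\, r^{R-1} \le (m+2)\, r^{1 + 2(m-2p)/k}. \]
There are at most $(kD/2)^m/m!$ choices of $F$, and $(m+2)/m! \le 2$ since $m \ge 2$. Substituting into~\eqref{eq:fm-norm},
\[ \EE[f_m^2] \le 2\,\theta^m\, r^{1+2(m-2p)/k} = 2r\theta^{2p} \big(\theta\, r^{2/k}\big)^{m-2p}. \]
The lemma follows from~\eqref{eq:params}.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:split}, \eqref{eq:signal}, and Lemma~\ref{lem:noise},
\[ \EE[(f(T) - a_{11})^2] \le r\theta^{2p} + 2r\theta^{2p} \sum_{t \ge 0} 2^{-t} = 5r \left(\frac{k^2D^2}{n}\right)^{k'-1}. \qedhere \]
\end{proof}

\end{document}
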